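# Behavioural Equivalence via Modalities, without Continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of modalities on effect trees determines a behavioural equivalence for a call-by-value language with algebraic effects. Simpson and Voorneveld proved that this equivalence is a congruence when the modalities are decomposable and Scott-open. We replace Scott-openness by a condition on unit-type trees, *switch-closure*, and obtain an exact result for arbitrary modalities. Our hypotheses hold if and only if the equivalence is a congruence that identifies recursive definitions solving each other's equations. For the converse direction, the language is given an infinite case construct. We determine the largest topological class of modalities for which decomposability alone suffices. We also show that layered least and greatest fixed points yield switch-closed observations, among them countable nondeterminism and should-termination. A variant needs no decomposability and covers probability combined with countable nondeterminism. The proof does not use Howe's method.

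## 1 Introduction

An equivalence between programs supports modular reasoning only if it is a congruence. For higher-order programs with effects, one would like to decide this by inspecting the observations made of the effects, without inspecting the programming language.

Simpson and Voorneveld [1] give such a criterion. Observations are *modalities*, that is, sets of effect trees, and they generate a logic of program behaviour. Theorem 1 of [1] says that the logical equivalence is a congruence under two hypotheses. *Decomposability* controls sequencing, and *Scott-openness* controls recursion.

Scott-openness requires every observation to have finite evidence. This excludes termination under all resolutions of a countable choice. It also excludes the liveness property that termination always remains possible. Yet the hypothesis cannot simply be deleted, as we shall see. The present paper identifies what should take its place.

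**Switching.** Suppose a program calls a function, and we replace that function by a better one. At each call there are two ways to continue. Recording both gives an effect tree with extra binary nodes, which we call *switches*. A preorder on trees is *switch-closed* if improvement at each single switch implies improvement when all switches are thrown together. The condition mentions neither programs nor higher types.

Sections 2 and 3 recall the language and the logic. Section 4 states the main result, Theorem 1, which characterises the sets of modalities giving a congruence with a natural rule for recursion. It does the same for precongruences satisfying Park induction. Sufficiency is proved in Section 5, by way of a congruence theorem that needs no decomposability (Theorem 2). Necessity is proved in Section 6.

We then show how to verify switch-closure. Section 7 finds the optimal topological hypothesis (Theorem 3), and recovers the theorem of [1] together with its converse. Section 8 treats observations defined by fixed points (Theorem 4), which need not be continuous.

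Among switch-closed modalities, our results characterise congruence itself. For arbitrary modalities they characterise congruence *together with* the recursion rule, and Section 9 shows that the rule cannot be omitted from that statement. Section 10 discusses related work.

## 2 The programming language

We use the fine-grained call-by-value language $\mathcal L$ of [1, §2], over a signature $\Sigma$ of effect operations. Its types are $\mathbf 1$, $\mathbf N$ and $\rho\to\tau$. Values are variables, $*$, zero, successors and abstractions $\lambda x.M$. Computations are
$$VW,\qquad \mathbf{return}\,V,\qquad \mathbf{let}\ M\Rightarrow x\ \mathbf{in}\ N,\qquad \mathbf{fix}(V),$$
case distinction between zero and successor, and effect operations. An operation may have a numerical parameter, which we absorb into its label in trees. Its continuations are either finitely many computations, or the computations $V\bar n$ for a given $V:\mathbf N\to\tau$. We write $\mathit{Val}(\tau)$ for the closed values of type $\tau$.

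Evaluation is by a deterministic machine on configurations $(S,M)$, where $S$ is a stack of **let** frames. The term obtained by placing $M$ in $S$ is $S\{M\}$. For $F:(\rho\to\tau)\to(\rho\to\tau)$ and $h:\rho\to\tau$, put
$$\mathrm{rec}\,F:=\lambda y.\,\mathbf{let}\ \mathbf{fix}(F)\Rightarrow z\ \mathbf{in}\ zy,\qquad F\cdot h:=\lambda y.\,\mathbf{let}\ Fh\Rightarrow w\ \mathbf{in}\ wy .$$
The machine reduces $\mathbf{fix}(F)$ to $\mathbf{return}\,(F\cdot\mathrm{rec}\,F)$. Consequently
$$(S,(\mathrm{rec}\,F)\,U)\ \rightarrowtail^{+}\ (S,\ \mathbf{let}\ F(\mathrm{rec}\,F)\Rightarrow w\ \mathbf{in}\ wU).\tag{1}$$

The set $TX$ of *effect trees* consists of the possibly infinite trees with nodes labelled by operations and leaves labelled by $\bot$ or by elements of $X$. We write $t\le t'$ if $t$ results from $t'$ by replacing subtrees with $\bot$. For $p:X\to TY$, the tree $t[p]$ has $p(x)$ substituted for each leaf $x$. For $A\subseteq X$, the tree $t[{\in}A]\in T\mathbf 1$ has $*$ in place of the leaves in $A$ and $\bot$ in place of the others. The map $\mu:TTX\to TX$ flattens a tree of trees.

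A closed computation $M:\tau$ evaluates to a tree $|M|\in T\mathit{Val}(\tau)$. An operation produces a node, a final return produces a value leaf, and an infinite silent run produces $\bot$. We use the standard equation
$$|S\{M\}|=|M|\,[V\mapsto|S\{\mathbf{return}\,V\}|].\tag{2}$$

Our conditions quantify over all trees, whereas $\mathcal L$ denotes only computable ones. For converse results we therefore use the extension $\mathcal L^\omega$ of $\mathcal L$ by the computation
$$\mathbf{case}\ V\ \mathbf{of}\ (M_n)_{n\in\mathbb N},$$
which reduces to $M_n$ when $V=\bar n$. Unless a language is specified, definitions and results apply to each of $\mathcal L$ and $\mathcal L^\omega$.

## 3 Behavioural logic and modalities

A *modality* is any subset $o\subseteq T\mathbf 1$. Fix a set $\mathcal O$ of modalities. The logic of [1] has three kinds of basic formula:
$$V\models\{n\}\iff V=\bar n,\qquad V\models(U\mapsto\Phi)\iff VU\models\Phi,$$
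$$M\models o\,\phi\iff|M|[{\in}\{V\mid V\models\phi\}]\in o .$$
Formulas are closed under negation and arbitrary conjunctions and disjunctions.

Closed terms are *behaviourally equivalent*, written $\equiv$, if they satisfy the same formulas. The *positive behavioural preorder* $\sqsubseteq$ is preservation of the negation-free formulas. When all modalities are upward closed under $\le$, these relations are applicative bisimilarity and similarity [1, Theorem 2]. We do not assume upward closure.

Write $t\in o(A)$ for $t[{\in}A]\in o$. The *basic preorder* on $T\mathbf 1$ is
$$t\preccurlyeq t'\iff\forall o\in\mathcal O.\ (t\in o\Rightarrow t'\in o)\ \text{ and }\ (t\in o(\emptyset)\Rightarrow t'\in o(\emptyset)).$$
We write $\approx$ for the intersection of $\preccurlyeq$ and its converse. Let $\mathcal O^\pm$ consist of the members of $\mathcal O$ and their complements. Its basic preorder is $\approx$.

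**Lemma 3.1.**

1. On values of ground type, $\sqsubseteq$ is equality. At function types, $V\sqsubseteq W$ iff $VU\sqsubseteq WU$ for all closed values $U$.
2. $M\sqsubseteq N$ iff $|M|[{\in}A]\preccurlyeq|N|[{\in}A]$ for every $\sqsubseteq$-up-set $A$ of values. At type $\mathbf 1$, this says $|M|\preccurlyeq|N|$.
3. If $\preccurlyeq$ is symmetric, so is $\sqsubseteq$. The relation $\equiv$ for $\mathcal O$ is the relation $\sqsubseteq$ for $\mathcal O^\pm$.

*Proof.* Positive formulas are preserved as soon as the basic ones are. The sets of values defined by positive formulas are exactly the up-sets: a principal up-set is defined by a conjunction, and any other by a disjunction of these. This gives (1) and (2), noting that $\emptyset$ is an up-set. Likewise, the full logic defines exactly the unions of $\equiv$-classes. Part (3) now follows by induction on types. ∎

We use five running examples. Throughout, $\Diamond$ is the set of trees having a $*$ leaf.

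**Example 1 (Countable nondeterminism).** There is one operation, *choose*, with countably many continuations. Take $\mathcal O=\{\Diamond,\Box\}$, where $\Box$ consists of the trees with no infinite path and only $*$ leaves.

**Example 2 (Should-termination).** There is one binary operation, *or*. Take $\mathcal O=\{\Diamond,\mathsf{Sh}\}$, where $t\in\mathsf{Sh}$ if every subtree of $t$ has a $*$ leaf.

**Example 3 (Infinitely many successes).** Again with *or*, take $\mathcal O=\{\Diamond,\mathsf{Inf}\}$, where $t\in\mathsf{Inf}$ if $t$ has infinitely many $*$ leaves.

**Example 4 (Probability and countable nondeterminism).** The operations are *choose* and a fair coin toss. Trees are compared by their worst-case probability of reaching $*$.

**Example 5 (Ticks).** There is one unary operation, *tick*. Take $\mathcal O=\{{\downarrow},\infty\}$, where ${\downarrow}=\{\mathit{tick}^n*\mid n\in\mathbb N\}$ and $\infty=\{\mathit{tick}^\omega\}$.

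None of these equivalences arises from Scott-open modalities. Each has an ascending chain of mutually equivalent trees whose supremum is inequivalent to them. In Examples 1 and 4, approximate $\mathit{choose}(*,*,\dots)$ by keeping finitely many of its leaves. In Examples 2 and 3, approximate the tree $t=\mathit{or}(*,t)$. In Example 5, use the trees $\mathit{tick}^n\bot$.

## 4 Behavioural equivalence

A relation on closed terms is extended to open terms by quantifying over closing substitutions of values. We call it *compatible* if this extension is preserved by every term constructor.

We consider two rules for recursion, at all function types.
$$\frac{F\cdot h\sqsubseteq G\cdot h\quad\text{for both }h=\mathrm{rec}\,F\text{ and }h=\mathrm{rec}\,G}{\mathrm{rec}\,F\sqsubseteq\mathrm{rec}\,G}\ (\mathrm{Rec})\qquad\qquad\frac{F\cdot h\sqsubseteq h}{\mathrm{rec}\,F\sqsubseteq h}\ (\mathrm{Park})$$
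The second rule says that recursion gives least prefixed points [2]. The first is weaker, and also makes sense for $\equiv$. There it says that two recursive definitions are equivalent if each solves the other's equation.

Here is the main result. Its conditions are defined immediately afterwards.

**Theorem 1.** *Let $\mathcal O$ be any set of modalities. The following equivalences hold in $\mathcal L^\omega$, and their right-to-left implications also hold in $\mathcal L$.*

- **(A)** *$\sqsubseteq$ is compatible and satisfies (Rec) iff $\mathcal O$ is decomposable, polarised and switch-closed.*
- **(B)** *$\equiv$ is compatible and satisfies (Rec) iff $\mathcal O^\pm$ is decomposable and switch-closed.*
- **(C)** *$\sqsubseteq$ is compatible and satisfies (Park) iff $\mathcal O$ is decomposable and strongly switch-closed.*

*Moreover, in $\mathcal L^\omega$, compatibility of $\sqsubseteq$ alone implies that $\mathcal O$ is decomposable and polarised.*

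**Definition 4.1.** For $r,r'\in TT\mathbf 1$, write $r\curlyeqprec r'$ if $r[{\in}B]\preccurlyeq r'[{\in}B]$ for every $\preccurlyeq$-up-set $B\subseteq T\mathbf 1$. The set $\mathcal O$ is *decomposable* if $r\curlyeqprec r'$ implies $\mu r\preccurlyeq\mu r'$. It is *polarised* if either all its members are upward closed or $\preccurlyeq$ is symmetric.

This is the decomposability of [1], since the sets of trees denoted there by positive formulas are precisely the up-sets. Note that $\mathcal O^\pm$ is always polarised.

**Definition 4.2.** A *switch tree* is a unit-type tree over $\Sigma$ extended by a fresh binary operation $\bowtie$. For a switch tree $D$, the tree $D^0\in T\mathbf 1$ is obtained by taking the left branch at every switch, and $D^1$ by taking the right branch. An infinite run of consecutive switches becomes $\bot$.

Given a preorder $\preccurlyeq$ on $T\mathbf 1$, call $D$ *improving* if every subtree $L\bowtie R$ of $D$ satisfies
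$$L^0\preccurlyeq R^0\qquad\text{and}\qquad L^1\preccurlyeq R^1 .$$
The preorder is *switch-closed* if $D^0\preccurlyeq D^1$ for every improving $D$. It is *strongly switch-closed* if the inequalities $L^1\preccurlyeq R^1$ alone imply $D^0\preccurlyeq D^1$. We apply these terms to $\mathcal O$ through its basic preorder.

**Lemma 4.3.**

1. Switch-closed preorders are closed under intersection and converse.
2. Strongly switch-closed preorders are closed under intersection, are switch-closed, and contain $\le$.
3. If $\mathcal O$ is decomposable, so is $\mathcal O^\pm$. The same holds for switch-closure.

*Proof.* Closure under intersection is immediate, as is the implication between the two notions. For converses, exchange the branches of every switch.

If $s\le s'$, replace each pruned subtree $u$ of $s'$ by the infinite switch tree $E_u=E_u\bowtie u$. The result $D$ has $D^0=s$ and $D^1=s'$, and $L^1=R^1$ at every switch. This completes (2).

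For (3), every $\preccurlyeq$-up-set is a union of $\approx$-classes. So if $r\curlyeqprec r'$ holds for $\mathcal O^\pm$, then it holds in both directions for $\mathcal O$, giving $\mu r\approx\mu r'$. The claim about switch-closure follows from (1). ∎

**Examples 1–3 and 5.** These modalities are upward closed. The set $o(\emptyset)$ is empty in each case, except that $\infty(\emptyset)=\infty$. Decomposability therefore follows from these equivalences:
$$\mu r\in o\iff r\in o(o)\qquad\text{for }o=\Diamond,\ \Box,\ \mathsf{Sh},\ {\downarrow},$$
$$\mu r\in\mathsf{Inf}\iff r\in\mathsf{Inf}(\Diamond)\cup\Diamond(\mathsf{Inf}),\qquad\mu r\in\infty\iff r\in\infty(\emptyset)\cup{\downarrow}(\infty).$$

In Example 5, nevertheless, $\equiv$ is not compatible. The values $V=\lambda y.\,\mathit{tick}(\mathbf{return}\,*)$ and $W=\lambda y.\,\mathbf{return}\,*$ are equivalent. Put
$$F_v=\lambda x.\,\mathbf{return}\,\lambda y.\,\mathbf{let}\ v*\Rightarrow z\ \mathbf{in}\ xy .$$
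Then $(\mathrm{rec}\,F_V)\,*$ has tree $\mathit{tick}^\omega$, while $(\mathrm{rec}\,F_W)\,*$ has tree $\bot$. So some condition beyond decomposability and upward closure is needed.

## 5 Compatibility by switching

We first prove compatibility for a relation that tests returned values with arbitrary trees, rather than only with $*$ and $\bot$.

**Definition 5.1.** Let $\preccurlyeq$ be any preorder on $T\mathbf 1$. Define a preorder $\lesssim$ on closed terms by induction on types.

- On values of ground type, it is equality.
- At function types, $V\lesssim W$ if $VU\lesssim WU$ for all closed values $U$.
- On computations of type $\tau$, $M\lesssim N$ if $|M|[p]\preccurlyeq|N|[p]$ for every monotone $p:(\mathit{Val}(\tau),\lesssim)\to(T\mathbf 1,\preccurlyeq)$.

**Theorem 2.** *If $\preccurlyeq$ is switch-closed, then $\lesssim$ is compatible and satisfies (Rec). If $\preccurlyeq$ is strongly switch-closed, then $\lesssim$ also satisfies (Park).*

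Call a type $\tau$ *substitutive* if $V\lesssim W:\tau$ implies $N[V/x]\lesssim N[W/x]$ for every value or computation $N$, of any type, with at most $x:\tau$ free.

**Lemma 5.2.** If $\tau$ is substitutive and $M\lesssim M':\tau$, then $S\{M\}\lesssim S\{M'\}$ for every closed stack $S$ accepting $\tau$.

*Proof.* Let $p$ be monotone. The map $k(V)=|S\{\mathbf{return}\,V\}|[p]$ is monotone by substitutivity. By (2),
$$|S\{M\}|[p]=|M|[k]\preccurlyeq|M'|[k]=|S\{M'\}|[p].\qquad∎$$

**Lemma 5.3 (Key Lemma).** Let $\preccurlyeq$ be switch-closed and $\tau$ substitutive. Let $f_0,f_1\in\mathit{Val}(\rho\to\tau)$, and let $A_0,A_1$ be computations of type $\tau$ in the context $x:\rho\to\tau,\ y:\rho$. Suppose that, for $i=0,1$ and all closed $S$ and $U$:

- (a) $(S,f_iU)\rightarrowtail^+(S,A_i[f_i/x,U/y])$;
- (b) $A_0[f_i/x,U/y]\lesssim A_1[f_i/x,U/y]$.

Then $N[f_0/x]\lesssim N[f_1/x]$ for every term $N$ with at most $x$ free. If $\preccurlyeq$ is strongly switch-closed, (b) is needed only for $i=1$.

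*Proof.* Abbreviate $N[f_i/x]$ to $N[f_i]$. We use induction on the type $\theta$ of $N$, treating values before computations.

*Values.* A value of ground type cannot contain $x$. If $N$ is a value of type $\theta_1\to\theta_2$, apply the induction hypothesis to the computations $NU:\theta_2$, for closed $U$.

*Computations.* Fix a monotone $p:\mathit{Val}(\theta)\to T\mathbf 1$. To each configuration $c$ of result type $\theta$, with at most $x$ free, we assign a switch tree $D(c)$ by corecursion. Run the machine on $c$, treating $x$ as an inert constant. By typing, exactly one of four things happens.

1. The run is infinite. Put $D(c)=\bot$.
2. It reaches an operation $\sigma$, with continuation configurations $c_j$. Put $D(c)=\sigma(D(c_j))_j$.
3. It reaches $\mathbf{return}\,Y$ with empty stack. Put $D(c)=p(Y[f_0])\bowtie p(Y[f_1])$, a *return switch*.
4. It reaches $(S,xU)$. Put $D(c)=D(S,A_0[U/y])\bowtie D(S,A_1[U/y])$, a *call switch*.

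We claim that
$$D(c)^i=|c[f_i]|\,[p].\tag{3}$$
Follow the branches numbered $i$ from the root of $D(c)$. The machine started on $c[f_i]$ passes through the substitution instances of the configurations that we meet. Each open step is matched by one step, and each call switch by at least one step, using (a). There are three possible outcomes:

- Both runs continue silently for ever, and both sides of (3) are $\bot$.
- Both reach a final return, and both sides are $p(Y[f_i])$.
- Both reach the same operation, with corresponding continuations.

Equation (3) follows by coinduction.

Next, $D(c)$ is improving. At a return switch, $Y[f_0]\lesssim Y[f_1]$ by the value case, and $p$ is monotone. At a call switch $L\bowtie R$, equation (3) gives
$$L^i=\big|S[f_i]\{A_0[f_i/x,U[f_i]/y]\}\big|[p],\qquad R^i=\big|S[f_i]\{A_1[f_i/x,U[f_i]/y]\}\big|[p].$$
Hence $L^i\preccurlyeq R^i$, by (b) and Lemma 5.2.

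Take $c$ to be $N$ with the empty stack. Switch-closure and (3) give $|N[f_0]|[p]\preccurlyeq|N[f_1]|[p]$, as required. In the strongly switch-closed case, only the inequalities for $i=1$ are used. ∎

*Proof of Theorem 2.* We show by induction that every type is substitutive. This is trivial for ground types. Suppose that $\tau$ is substitutive and $\lambda y.A_0\lesssim\lambda y.A_1:\rho\to\tau$. Apply the Key Lemma with $f_i=\lambda y.A_i$, where $x$ does not occur in $A_i$. It shows that $\rho\to\tau$ is substitutive.

For compatibility, it suffices to treat closed instances of each constructor. Abstraction is covered by the definition of $\lesssim$, and an infinite case evaluates a single branch. Every other constructor has finitely many arguments, which we change one at a time.

A value argument is handled by substitutivity. A computation argument $M$ under a binder $y$ can be replaced by $(\lambda y.M)\,y$ without changing the tree of the whole term. If there is no binder, use $(\lambda y.M)\,*$ with $y$ fresh. This reduces the problem to changing the value $\lambda y.M$.

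For (Rec), take $f_0=\mathrm{rec}\,F$ and $f_1=\mathrm{rec}\,G$, with
$$A_0=\mathbf{let}\ Fx\Rightarrow w\ \mathbf{in}\ wy,\qquad A_1=\mathbf{let}\ Gx\Rightarrow w\ \mathbf{in}\ wy .$$
Condition (a) is (1), and (b) is the premise of the rule. Apply the Key Lemma with $N=x$.

For (Park), keep $f_0$ and $A_0$, and write $f_1=h=\lambda y.A_1$. The premise is then (b) for $i=1$. ∎

Decomposability enters only when we return to the Boolean logic.

**Lemma 5.4.** If $\mathcal O$ is decomposable and polarised, then $\sqsubseteq$ equals the relation $\lesssim$ determined by its basic preorder.

*Proof.* Use induction on types. The clauses for values are the same, so suppose the relations agree on $\mathit{Val}(\tau)$, and consider computations of type $\tau$.

Let $M\lesssim N$, and let $A$ be an up-set. The map sending $A$ to $*$ and its complement to $\bot$ is monotone. Indeed, either $\bot\preccurlyeq*$, or $\sqsubseteq$ is symmetric by Lemma 3.1. Hence $M\sqsubseteq N$.

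Conversely, let $M\sqsubseteq N$ and let $p$ be monotone. Form $r,r'\in TT\mathbf 1$ from $|M|,|N|$ by relabelling each leaf $V$ with $p(V)$. For an up-set $B$, the set $p^{-1}B$ is an up-set, so
$$r[{\in}B]=|M|[{\in}p^{-1}B]\preccurlyeq|N|[{\in}p^{-1}B]=r'[{\in}B].$$
Thus $r\curlyeqprec r'$, and $|M|[p]=\mu r\preccurlyeq\mu r'=|N|[p]$. ∎

Theorem 2 and Lemma 5.4 give the right-to-left implication of Theorem 1(A). They also give that of (C), since a strongly switch-closed set is upward closed by Lemma 4.3. Part (B) is part (A) for $\mathcal O^\pm$.

## 6 Necessity of the conditions

In this section the language is $\mathcal L^\omega$. Let $D$ be a switch tree, whose leaves we temporarily allow to be closed values of a type $\tau$. Enumerate its subtrees as $D_0=D,D_1,\dots$, with repetitions if necessary. For $i=0,1$, define
$$F_i=\lambda x{:}\mathbf N\to\tau.\ \mathbf{return}\ \lambda n.\ \mathbf{case}\ n\ \mathbf{of}\ (B_{i,m})_{m\in\mathbb N},$$
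where $B_{i,m}$ is:

- $\mathbf{return}\,V$, if $D_m$ is a leaf $V$;
- a divergent computation, if $D_m=\bot$;
- the operation $\sigma$ with continuations $x\,\overline{m_j}$, if $D_m=\sigma(D_{m_j})_j$, using a further infinite case if there are infinitely many;
- $x\,\overline{m_i}$, if $D_m=D_{m_0}\bowtie D_{m_1}$.

By (1), $|(\mathrm{rec}\,F_i)\,\bar m|=D_m^i$. In particular, taking $D$ without switches, every $t\in T\mathit{Val}(\tau)$ is the tree of some computation $\ulcorner t\urcorner$.

**Proposition 6.1.** If $\sqsubseteq$ satisfies (Rec) at type $\mathbf N\to\mathbf 1$, then $\mathcal O$ is switch-closed. If it satisfies (Park) at that type, then $\mathcal O$ is strongly switch-closed.

*Proof.* Take $\tau=\mathbf 1$. The tree of $(F_k\cdot\mathrm{rec}\,F_i)\,\bar m$ is $D_{m_k}^i$ if $D_m$ is a switch, and $D_m^i$ otherwise. So if $D$ is improving, the premise of (Rec) holds for $F_0,F_1$. Its conclusion, applied to $\bar 0$, gives $D^0\preccurlyeq D^1$.

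If only the inequalities $L^1\preccurlyeq R^1$ are assumed, we have $F_0\cdot h\sqsubseteq h$ for $h=\mathrm{rec}\,F_1$. Then (Park) gives the same conclusion. ∎

**Proposition 6.2.** If $\sqsubseteq$ is compatible, then $\mathcal O$ is decomposable and polarised.

*Proof.* For $t\in T\mathbf 1$, let $\langle t\rangle=\lambda y{:}\mathbf 1.\ulcorner t\urcorner$. Then $\langle t\rangle\sqsubseteq\langle t'\rangle$ iff $t\preccurlyeq t'$.

Given $r\in TT\mathbf 1$, let $M_r$ be a computation whose tree is $r$ with each leaf $t$ relabelled $\langle t\rangle$. For an up-set $A$ of values, $B=\{t\mid\langle t\rangle\in A\}$ is an up-set, and $|M_r|[{\in}A]=r[{\in}B]$. Thus $r\curlyeqprec r'$ implies $M_r\sqsubseteq M_{r'}$. The computation $\mathbf{let}\ M_r\Rightarrow v\ \mathbf{in}\ v*$ has tree $\mu r$, so compatibility gives $\mu r\preccurlyeq\mu r'$.

Now suppose $\preccurlyeq$ is not symmetric, say $t\preccurlyeq t'$ and $t'\not\preccurlyeq t$. Compatibility gives $\mathbf{return}\langle t\rangle\sqsubseteq\mathbf{return}\langle t'\rangle$. Testing with the up-set generated by $\langle t'\rangle$ yields $\bot\preccurlyeq*$. Sequencing both sides with $\ulcorner u\urcorner$ then yields $\bot\preccurlyeq u$ for every $u\in T\mathbf 1$.

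Finally, let $s\le s'$. Number all the leaves of $s$, including the $\bot$ leaves, to obtain $c\in T\mathit{Val}(\mathbf N)$. Then $s=c[\bar n\mapsto u_n]$ and $s'=c[\bar n\mapsto u'_n]$, where for each $n$ either $u_n=\bot$ or $u_n=u'_n$. Compatibility, applied to
$$\mathbf{let}\ \ulcorner c\urcorner\Rightarrow z\ \mathbf{in}\ \mathbf{case}\ z\ \mathbf{of}\ (\ulcorner u_n\urcorner)_n,$$
gives $s\preccurlyeq s'$. So every modality is upward closed. ∎

This completes the proof of Theorem 1.

## 7 The optimal topological condition

**Definition 7.1.** A set $P\subseteq T\mathbf 1$ is *biadmissible* if both $P$ and its complement are closed under suprema of ascending $\omega$-chains.

Equivalently, every ascending chain is eventually on the same side of $P$ as its supremum. Biadmissible sets are closed under finite Boolean operations and under inverse images along Scott-continuous maps. The Scott-open sets are exactly the upward-closed biadmissible sets.

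**Theorem 3.**

- **(A)** *A decomposable, polarised set of biadmissible modalities is switch-closed.*
- **(B)** *Let $\Gamma$ be a class of modalities, over arbitrary signatures, closed under inverse images along Scott-continuous maps between the domains of unit-type trees. Decomposability of $\mathcal O^\pm$ implies compatibility of $\equiv$ for all $\mathcal O\subseteq\Gamma$ if and only if every member of $\Gamma$ is biadmissible.*

*Proof of (A).* We first show that $t\preccurlyeq t'$ implies $C[t]\preccurlyeq C[t']$ for a unit-type tree $C$ with one hole. Form double trees $r,r'$ from $C$ by labelling the hole with $t,t'$ respectively, and every $*$ leaf with the tree $*$. For an up-set $B$, the trees $r[{\in}B]$ and $r'[{\in}B]$ are equal unless $t\notin B$ and $t'\in B$. In that case $\preccurlyeq$ is not symmetric, so the modalities are upward closed, and $r[{\in}B]\le r'[{\in}B]$. Hence $r\curlyeqprec r'$, and decomposability applies.

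Let $D$ be improving, and suppose $D^0\not\preccurlyeq D^1$. There is then a biadmissible $\preccurlyeq$-up-set $P$, of the form $o$ or $o(\emptyset)$, with $D^0\in P$ and $D^1\notin P$.

A *stage* is an effect tree whose leaves are labelled by subtrees of $D$, obtained from the single leaf labelled $D$ by finitely many *moves*. A move does one of two things:

- it replaces a leaf labelled $\sigma(E_j)_j$ by a $\sigma$ node with leaves labelled $E_j$;
- it replaces a label $L\bowtie R$ by $L$ or by $R$.

For a stage $c$, put $c^i=c[E\mapsto E^i]$. Let $\hat c$ be obtained by keeping the leaves labelled $*$ and replacing all others by $\bot$. Moves increase $\hat c$ in the order $\le$.

A move of the first kind changes neither $c^0$ nor $c^1$. Choosing $L$ leaves $c^0$ fixed and replaces an occurrence of $R^1$ in $c^1$ by $L^1$. Choosing $R$ leaves $c^1$ fixed and replaces an occurrence of $L^0$ in $c^0$ by $R^0$. By the first paragraph, every stage therefore satisfies $D^0\preccurlyeq c^0$ and $c^1\preccurlyeq D^1$. In particular,
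$$c^0\in P\qquad\text{and}\qquad c^1\notin P .$$

Starting from any stage $c$, make moves that always choose side $i$. Schedule them so that every leaf admitting a move is eventually treated; this is possible because there are only countably many leaves. The resulting trees $\hat c_n$ form a chain with supremum $c^i$.

Since $P$ is biadmissible, we can thus pass from any stage to a stage $d$ with $\hat d\in P$, by taking $i=0$. We can equally pass to one with $\hat d\notin P$, by taking $i=1$. Alternating the two produces an ascending chain that lies infinitely often in $P$ and infinitely often outside it. This is a contradiction.

*Proof of (B).* If all members of $\Gamma$ are biadmissible, apply (A) to $\mathcal O^\pm$ and use Theorem 1(B).

Otherwise, some $o\in\Gamma$ has a chain $(t_n)$ lying on one side of it, with supremum $t$ on the other side. Define two maps on the trees of Example 5:
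$$g(\mathit{tick}^n\bot)=g(\mathit{tick}^n*)=t_n,\qquad g(\mathit{tick}^\omega)=t,$$
$$g'(u)=t\ \text{ if }u\in{\downarrow},\qquad g'(u)=t_0\ \text{ otherwise}.$$
Both are Scott-continuous. Up to complementation, $g^{-1}o$ is $\infty$ and $g'^{-1}o$ is ${\downarrow}$. These two inverse images form a set $\mathcal O\subseteq\Gamma$ with $\mathcal O^\pm=\{{\downarrow},\infty\}^\pm$. By Section 4, this set is decomposable and $\equiv$ is not compatible. ∎

**Corollary 7.2.** Suppose all modalities in $\mathcal O$ are biadmissible. In $\mathcal L^\omega$, the relation $\equiv$ is compatible iff $\mathcal O^\pm$ is decomposable, and $\sqsubseteq$ is compatible iff $\mathcal O$ is decomposable and polarised. The right-to-left implications also hold in $\mathcal L$.

By Lemma 4.3(3), the Scott-open case contains Theorem 1 of [1]. It also shows that the decomposability hypothesis of that theorem is necessary in $\mathcal L^\omega$.

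## 8 Modalities defined by fixed points

By Theorem 3(B), no topological hypothesis of that kind can account for Examples 1–3. What they have in common is a definition by local equations, in successive layers.

Let $\preccurlyeq$ be a preorder on $T\mathbf 1$, let $K$ be a complete lattice with least element $0$, and let $k\in K$. For each operation $\sigma$, with continuations indexed by $J$, suppose given a map $\sigma_K:(T\mathbf 1\times K)^J\to K$ that is monotone for $\preccurlyeq$ and the order of $K$. Consider the following equations for $v:T\mathbf 1\to K$:
$$v(\bot)=0,\qquad v(*)=k,\qquad v(\sigma(t_j)_j)=\sigma_K\big((t_j,v(t_j))_j\big).\tag{4}$$
They have the form $v=\Psi(v)$ with $\Psi$ monotone, so they have least and greatest solutions. No continuity is assumed.

**Theorem 4.** *Let $\preccurlyeq$ be switch-closed. Let $v$ be either the least solution of (4), or the greatest solution. In the second case, assume that $t\preccurlyeq\bot$ implies $v(t)=0$. Then the preorder*
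$$t\preccurlyeq_v t'\iff t\preccurlyeq t'\ \text{ and }\ v(t)\le v(t')$$
*is switch-closed. If $\preccurlyeq$ is the total relation and $v$ is the least solution, then $\preccurlyeq_v$ is strongly switch-closed.*

*Proof.* Let $D$ be improving for $\preccurlyeq_v$. Each subtree $E$ of $D$ is improving for $\preccurlyeq$, so $E^0\preccurlyeq E^1$. It remains to show $v(D^0)\le v(D^1)$. Below, $E$ ranges over subtrees of $D$.

*Least solution.* Put $w(t)=\bigwedge\{v(E^1)\mid E^0=t\}$. We show $\Psi(w)\le w$, that is, $\Psi(w)(t)\le v(E^1)$ whenever $E^0=t$. This is trivial if $t=\bot$.

Otherwise, following left branches from $E$ leads through finitely many switches to a subtree $H$ that is not a switch, with $H^0=t$. At each of these switches,
$$v(L^1)\le v(R^1)=v((L\bowtie R)^1).$$
Hence $v(H^1)\le v(E^1)$. If $H=*$, then $\Psi(w)(t)=k=v(H^1)$. If $H=\sigma(H_j)_j$, then
$$\Psi(w)(t)=\sigma_K\big((H_j^0,w(H_j^0))_j\big)\le\sigma_K\big((H_j^1,v(H_j^1))_j\big)=v(H^1).$$
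Thus $\Psi(w)\le w$, so $v\le w$, and $v(D^0)\le v(D^1)$. When $\preccurlyeq$ is total, this argument uses only the inequalities $L^1\preccurlyeq_v R^1$.

*Greatest solution.* Put $w(t)=\bigvee\{v(E^0)\mid E^1=t\}$. We show $v(E^0)\le\Psi(w)(t)$ whenever $E^1=t$. If $t=\bot$, then $E^0\preccurlyeq\bot$, so $v(E^0)=0$.

Otherwise, following right branches leads to a subtree $H$ that is not a switch, with $H^1=t$. The inequalities $v(L^0)\le v(R^0)$ give $v(E^0)\le v(H^0)$. If $H=*$, then $v(H^0)=k=\Psi(w)(t)$. If $H=\sigma(H_j)_j$, then
$$v(H^0)=\sigma_K\big((H_j^0,v(H_j^0))_j\big)\le\sigma_K\big((H_j^1,w(H_j^1))_j\big)=\Psi(w)(t).$$
Thus $w\le\Psi(w)$, so $w\le v$, and $v(D^0)\le w(D^1)\le v(D^1)$. ∎

The construction can be iterated transfinitely from the total relation, taking intersections at limits. By Lemma 4.3 we may also symmetrise after each layer. A new layer may then depend on earlier ones in a non-monotone way, so stratified negation is allowed.

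**Example 1.** Take $K=\{0,1\}$ and $k=1$. The modalities $\Diamond$ and $\Box$ are the least solutions obtained by interpreting *choose* as disjunction and conjunction respectively. So $\mathcal O$ is strongly switch-closed.

**Examples 2 and 3.** The first layer is $\Diamond$, a least solution. Let $d$ be the truth value of "$t_0\in\Diamond$ or $t_1\in\Diamond$". Then $\mathsf{Sh}$ is the greatest solution of
$$v(\bot)=0,\qquad v(*)=1,\qquad v(\mathit{or}(t_0,t_1))=d\wedge v(t_0)\wedge v(t_1).$$
By König's lemma, $\mathsf{Inf}$ is the greatest solution of
$$v(\bot)=0,\qquad v(*)=0,\qquad v(\mathit{or}(t_0,t_1))=d\wedge(v(t_0)\vee v(t_1)).$$
Both vanish outside $\Diamond$, so both examples are switch-closed.

Neither is strongly switch-closed. Take $u=\mathit{or}(*,\bot)$ and $D=\mathit{or}(*,D)\bowtie u$. Then $\mathit{or}(*,u)\approx u$, but $D^0$ lies in $\mathsf{Sh}$ and $\mathsf{Inf}$, while $D^1=u$ lies in neither.

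By Theorem 1, applicative similarity and bisimilarity are compatible in Examples 1–3.

**Example 4.** Take $K=[0,1]$ and $k=1$. Interpret the coin as the average and *choose* as the infimum. The least solution is the worst-case termination probability, so the preorder is strongly switch-closed. By Theorem 2, $\lesssim$ is compatible and satisfies (Park). Applying that theorem to the symmetrised preorder gives a congruence.

Here $\lesssim$ compares worst-case expectations of monotone $[0,1]$-valued predicates on results. The freedom from decomposability matters, because that property fails for threshold modalities already with binary choice [1, §10].

## 9 Comparing the conditions

We give three separating examples. All operations in this section are unary, so trees are words.

**Lemma 9.1.** Let $\sim$ be an equivalence on $T\mathbf 1$ such that each word ending in $*$ is alone in its class, and $u\sim u'$ implies $wu\sim wu'$ for every finite string $w$ of operations. Let $\mathcal O$ consist of all the $\sim$-classes, with at most one exception. Then $\approx$ is $\sim$, and $\mathcal O^\pm$ is decomposable.

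*Proof.* Distinct $\sim$-related words contain no $*$, so the tests $o(\emptyset)$ add no distinctions. Hence $\approx$ is $\sim$.

Suppose $r\curlyeqprec r'$ for $\mathcal O^\pm$, and test with $B=T\mathbf 1$. If neither double tree has a leaf labelled by a tree, this test says $\mu r\sim\mu r'$. Otherwise they consist of the same string $w$ followed by leaves $u,u'$. Testing with the class of $u$ gives $u\sim u'$, so $wu\sim wu'$. ∎

**Example 9.2 (Biadmissibility gives new equivalences).** Over operations $a,b$, identify all infinite words with one another, and identify $wa\bot$ with $wabb\bot$ for each $w$. Let $\mathcal O$ consist of the classes of finite words. These are finite sets of finite words, hence biadmissible, so $\equiv$ is compatible by Corollary 7.2. No upward-closed modalities induce this equivalence, because $a\bot\le ab\bot\le abb\bot$ and only the outer two are identified.

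**Example 9.3 (Compatibility does not imply (Rec)).** Identify two distinct words if both end in $a^\omega$ or both end in $b^\omega$, and let $\mathcal O$ consist of the classes. The switch tree $D=a(D)\bowtie b(D)$ is improving, but $D^0=a^\omega\not\approx b^\omega=D^1$. So (Rec) fails in $\mathcal L^\omega$.

Nevertheless, $\equiv$ is compatible. By Lemmas 9.1 and 5.4, it is the relation $\lesssim$ determined by $\approx$. The proof of compatibility in Section 5 uses switch-closure only for the trees $D$ built in the Key Lemma from a pair $\lambda y.A_0\lesssim\lambda y.A_1$. We verify $D^0\approx D^1$ directly for those trees.

Let $H_n$ be the word obtained by turning right at the first $n$ switches encountered and left thereafter. Then $H_0=D^0$ and $H_n\approx H_{n+1}$. If the rightmost path has finitely many switches, we are done. A symmetric argument applies to the leftmost path. So assume both have infinitely many, all necessarily call switches.

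For $m\in\{ab,ba\}$, build $D_m$ from the related pair $\lambda y.\,m(A_0)$ and $\lambda y.\,m(A_1)$. This inserts $m$ after each call switch, and the call switches still satisfy both inequalities. The word $D_m^0$ contains $m$ infinitely often, so it is alone in its class. Hence the words $H_n$ for $D_m$ all equal $D_m^0$. They agree with $D_m^1$ on ever longer prefixes, so $D_m^0=D_m^1$.

Finally, $D^i$ is recovered from $D_{ab}^i$ by deleting the positions where it differs from $D_{ba}^i$. Thus $D^0=D^1$.

**Example 9.4 (Compatibility alone cannot be tested at first order).** Over *tick*, identify just the words $\mathit{tick}^n\bot$ with one another, and let $\mathcal O$ consist of the classes.

Equivalent functions of type $\mathbf N\to\mathbf N$ or $\mathbf N\to\mathbf 1$ are interchangeable in all contexts. The two runs emit the same ticks until, if ever, they make a call that does not return. That call emits finitely many ticks on both sides or infinitely many on both. Returned values are treated by induction on the result type, as in the Key Lemma.

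However, the second-order values
$$V=\lambda k.\,\mathit{tick}(k*),\qquad W=\lambda k.\,\mathbf{let}\ k*\Rightarrow z\ \mathbf{in}\ \mathit{tick}(\mathbf{return}\,*)$$
are equivalent and not interchangeable. With $F_v=\lambda x.\,\mathbf{return}\,\lambda y.\,vx$, the tree of $(\mathrm{rec}\,F_v)\,*$ is $\mathit{tick}^\omega$ for $v=V$ and $\bot$ for $v=W$.

## 10 Discussion and related work

The language, the logic and decomposability are due to Simpson and Voorneveld [1], building on Johann, Simpson and Voigtländer [3]. Generic congruence theorems have also been proved by Dal Lago, Gavazzo and Levy for monads and relators [4], by Voorneveld for quantitative modalities [5], and by Urbat in a fibrational setting [6]. These use Howe's method under continuity assumptions. Our tree-valued tests are in the spirit of the quantitative predicates of [5]. Veltri and Voorneveld [7] define modalities by inductive and coinductive local equations, like those of Section 8, and study their behaviour under sequencing. We know of no earlier exact criterion, and no earlier generic congruence theorem covering the non-continuous examples above.

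Particular non-continuous observations have been treated individually. Applicative relations for countable nondeterminism were studied by Lassen [8] and Pitcher [9], and for should-termination by Schmidt-Schauß and Sabel [10]. What is new about Examples 1 and 2 is that they follow from one general theorem. Aguirre and Birkedal [11] treat probability with countable nondeterminism by step-indexed logical relations. Levy's work on infinite traces [12] shows that testing on closed arguments can fail for non-continuous observations; Examples 5 and 9.4 exhibit a similar failure.

Several ideas have counterparts elsewhere. Following the calls to a distinguished function recalls proofs of Milner's context lemma [13]. Switch-closure is a two-sided analogue of policy improvement and the one-shot deviation principle in dynamic programming [14]. The alternating chain in Section 7 is a familiar device from the study of $\Delta^0_2$ sets in domains [15]. Layered fixed points appear in Salvati and Walukiewicz's models for weak monadic second-order logic [16] and in Ésik's work on stratified fixed points [17].

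Two questions remain. First, our proof is by induction on simple types, whereas Howe's method also handles untyped languages and recursive types. We do not know whether switch-closure suffices there. Second, we have not characterised compatibility alone for modalities that are not switch-closed. Examples 9.3 and 9.4 show that such a criterion must be weaker than ours, and must look beyond the interchangeability of first-order functions.

## References

1. A. Simpson and N. Voorneveld. Behavioural equivalence via modalities for algebraic effects. arXiv:1904.08843; *ACM TOPLAS* 42, 2020.
2. D. Park. Fixpoint induction and proofs of program properties. *Machine Intelligence* 5, 1969.
3. P. Johann, A. Simpson and J. Voigtländer. A generic operational metatheory for algebraic effects. *LICS*, 2010.
4. U. Dal Lago, F. Gavazzo and P. B. Levy. Effectful applicative bisimilarity: monads, relators, and Howe's method. *LICS*, 2017; arXiv:1704.04647.
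5. N. Voorneveld. Quantitative logics for equivalence of effectful programs. arXiv:1904.11771.
6. H. Urbat. Higher-order behavioural conformances via fibrations. arXiv:2507.18509.
7. N. Veltri and N. Voorneveld. Inductive and coinductive predicate liftings for effectful programs. arXiv:2112.14057.
8. S. B. Lassen. *Relational Reasoning about Functions and Nondeterminism*. PhD thesis, Aarhus, 1998.
9. C. Pitcher. *Functional Programming and Erratic Non-Determinism*. DPhil thesis, Oxford, 2001.
10. M. Schmidt-Schauß and D. Sabel. Applicative may- and should-simulation in the call-by-value lambda calculus with amb. *RTA-TLCA*, 2014.
11. A. Aguirre and L. Birkedal. Step-indexed logical relations for countable nondeterminism and probabilistic choice. *POPL*, 2023.
12. P. B. Levy. Infinite trace equivalence. *Annals of Pure and Applied Logic* 151, 2008.
13. R. Milner. Fully abstract models of typed λ-calculi. *Theoretical Computer Science* 4, 1977.
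14. D. Blackwell. Discounted dynamic programming. *Annals of Mathematical Statistics* 36, 1965.
15. V. Selivanov. Towards a descriptive set theory for domain-like structures. *Theoretical Computer Science* 365, 2006.
16. S. Salvati and I. Walukiewicz. Typing weak MSOL properties. arXiv:1609.02753.
17. Z. Ésik. Equational properties of stratified least fixed points. arXiv:1410.8111.
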